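\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=0.8in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\esper}{\mathbb{E}}
\newcommand{\proba}{\mathbb{P}}
\newcommand{\var}{\mathrm{var}}
\newcommand{\maj}{\mathrm{maj}}
\newcommand{\aft}{\mathrm{aft}}
\newcommand{\ST}{\mathrm{ST}}
\newcommand{\ex}{\mathcal{E}}
\newcommand{\cub}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\mathrm{Re}\,}

\title[Large deviations of the major index of a skew tableau]{Strong large deviations of the major index\\ of a random skew tableau}
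\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
M\'eliot and Nikeghbali expanded the log-Laplace transform of the major index of a random standard tableau of straight shape. We prove that their leading term is valid for every skew shape, with a uniformly bounded remainder; it depends only on the lengths of the rows and columns. We deduce strong large deviation estimates for all skew shapes, without any convergence assumption. The proof rests on a rigidity property of Littlewood--Richardson measures.
\end{abstract}

\maketitle
\tableofcontents

\section{Major index of a random skew tableau}

\subsection{Skew shapes and standard tableaux}
Given two integer partitions $\mu\subset\lambda$, the \emph{skew shape} $\theta=\lambda/\mu$ is the set of cells $(i,j)$ with $\mu_i<j\leq\lambda_i$. It is \emph{straight} if $\mu=\emptyset$. We write $n$ for its number of cells, $r_i$ for the length of its $i$-th row and $r'_j$ for the length of its $j$-th column. The number of non-empty rows plus the number of non-empty columns is denoted $D$, so $2\sqrt n\leq D\leq 2n$. For a cell $\square=(i,j)$ of $\theta$, we set
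$$c(\square)=j-i\qquad;\qquad \ell(\square)=\max(r_i,r'_j),$$
and we call $c(\square)$ the \emph{content}. Finally, $\aft(\theta)=n-\max_{\square}\ell(\square)$.

A \emph{standard tableau} $T\in\ST(\theta)$ is a bijective numbering of the cells by $1,\ldots,n$ which increases along rows and columns. An entry $k$ is a \emph{descent} if the row of $k+1$ has a larger index than the row of $k$, and $\maj(T)$ is the sum of the descents. Throughout the article, $T$ is uniform in $\ST(\theta)$, and
$$X=\frac{\maj(T)-\esper[\maj(T)]}{n}.$$
This setting contains the major index of a uniform permutation ($n$ isolated cells) and of a uniform word with given letters (disjoint rows). When $\theta$ is a ribbon, $\maj(T)$ is distributed as the number of inversions of a uniform permutation with a prescribed descent set \cite{FS78}.

\subsection{Major index and skew Schur functions}
For $q>0$, let $[m]=\frac{1-q^m}{1-q}$, and let $\eta(m)=1/[m]!$ for $m\geq0$ and $\eta(m)=0$ for $m<0$. Let $\rho$ be the specialisation of the algebra of symmetric functions which sends $h_m$ to $\eta(m)$. If $\lambda$ has at most $d$ rows, set $x_i=\lambda_i-i+1$ and $\xi_i=\mu_i-i+1$. By \cite[Proposition 7.19.11]{Sta99} and the Jacobi--Trudi formula,
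\begin{equation}\label{eq:det}
Z(\theta):=\frac{1}{[n]!}\sum_{T\in\ST(\theta)}q^{\maj(T)}=\rho(s_\theta)=\det\big(\eta(x_i-\xi_j)\big)_{1\leq i,j\leq d}.
\end{equation}
For a straight shape $\nu$ with hook lengths $h(\square)$, the determinant factorises \cite[Corollary 7.21.3]{Sta99}:
\begin{equation}\label{eq:hook}
Z(\nu)=q^{\sum_i(i-1)\nu_i}\prod_{\square\in\nu}\frac1{[h(\square)]}.
\end{equation}
Billey, Konvalinka and Swanson \cite{BKS20} used \eqref{eq:hook} to classify the limit laws of $\maj(T)$ for straight shapes and for their disjoint unions. Large deviations involve the even functions
$$\phi(z)=\log\frac{\sinh(z/2)}{z/2}\qquad;\qquad\Phi(z)=\int_0^1\phi(sz)\,ds,$$
which are holomorphic on $\mathscr D_0=\mathbb C\setminus\{\I y:|y|\geq2\pi\}$. For a Thoma parameter $\omega=(\alpha,\beta)$, put
$$\Lambda_\omega(z)=\Phi(z)-\sum_i\alpha_i\,\Phi(\alpha_iz)-\sum_j\beta_j\,\Phi(\beta_jz).$$

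\begin{theorem}[M\'eliot--Nikeghbali {\cite[Theorem A]{MN22}}]\label{thm:MN}
For a straight shape whose Frobenius coordinates divided by $n$ form the parameter $\omega$,
$$\log\esper[\E^{zX}]=n\Lambda_\omega(z)+\Psi_\omega(z)+o(1)$$
locally uniformly on $\frac12\mathscr D_0$, where $\Psi_\omega$ is an explicit double integral.
\end{theorem}

From there, \cite[Theorem B]{MN22} gives an equivalent of $\proba[X\geq ny]$ for fixed $y$, when the shapes converge to a parameter with $\alpha_1,\beta_1<1$. For uniform permutations, this equivalent was refined to all orders in \cite{BBFR24}, and mod-$\phi$ convergence for other cyclotomic generating functions is studied in \cite{TT26}. All these works start from a product formula. A general skew shape has none, and to our knowledge even the logarithmic asymptotics of $\proba[X\geq ny]$ were not known in this case.

\subsection{Littlewood--Richardson measures}
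The expansion $s_\theta=\sum_\nu c^\theta_\nu s_\nu$ defines, for each $q>0$, a probability measure on the partitions of $n$:
$$\proba_q[\nu]=\frac{c^\theta_\nu\,Z(\nu)}{Z(\theta)}.$$
By \eqref{eq:det}, the law of $\maj(T)$ is the mixture under $\proba_1$ of the laws attached to straight shapes. If $c^\theta_\nu>0$, then $\nu$ dominates the decreasing rearrangement of $(r_i)$, and $\nu'$ dominates that of $(r'_j)$; see \cite[Proposition 3.1]{McN08}. In particular $\nu_1+\nu_1'\leq D$, and the \emph{excess}
$$\ex(\nu)=\frac1{n^2}\Big(\sum_i\nu_i^3+\sum_j(\nu_j')^3-\sum_ir_i^3-\sum_j(r'_j)^3\Big)$$
is non-negative. It can be of order $n$. The main point of the article is that its mean is bounded.

\subsection{Main results and outline of the paper}
For a skew shape $\theta$, we define
$$\Lambda_\theta(z)=\frac1n\sum_{\square\in\theta}\Big(\Phi(z)-\Phi\Big(\frac{\ell(\square)z}{n}\Big)\Big)\qquad;\qquad y_\theta=\frac1{4n}\sum_{\square\in\theta}\Big(1-\frac{\ell(\square)}n\Big),$$
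and we define the \emph{residue} $\Psi_\theta$ on $\R$ by
$$\log\esper[\E^{zX}]=n\Lambda_\theta(z)+\Psi_\theta(z).$$

\begin{main}[Expansion of the log-Laplace transform]\label{main:laplace}
For each $K>0$, there is a constant $C$ such that, for every skew shape $\theta$ and every real $z$ with $|z|\leq Kn/D$,
$$|\Psi_\theta(z)|\leq Cz^2\qquad\text{and}\qquad|\Psi'_\theta(z)|\leq C|z|.$$
In particular, on each compact interval, the residues of all skew shapes are uniformly bounded and equicontinuous.
\end{main}

Let $\Lambda_\theta^*(y)=\sup_{h\in\R}(hy-\Lambda_\theta(h))$, and $M(\tau)=\frac1{\sqrt{2\pi}}\int_0^\infty\E^{-\tau s-s^2/2}\,ds$. Note that $M(\tau)\sim(\tau\sqrt{2\pi})^{-1}$ as $\tau\to\infty$.

\begin{main}[Strong large deviations]\label{main:ld}
Fix $\eps>0$. If $\aft(\theta)>0$ and $0\leq y\leq(1-\eps)y_\theta$, there is a unique $h\geq0$ such that $\Lambda_\theta'(h)=y$, and $h$ is bounded in terms of $\eps$ only. Uniformly in $\theta$ and $y$, as $\aft(\theta)\to\infty$,
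$$\proba\big[\maj(T)-\esper[\maj(T)]\geq yn^2\big]=\E^{-n\Lambda_\theta^*(y)+\Psi_\theta(h)}\;M\Big(h\sqrt{n\Lambda''_\theta(h)}\Big)\,(1+o(1)).$$
The same formula holds for the lower tail, with $\Psi_\theta(-h)$ in place of $\Psi_\theta(h)$.
\end{main}

Thus, up to a bounded factor, the tails around the mean depend only on the lengths of the rows and columns, and not on the way in which these overlap. The shapes need not converge, and one row may contain all but $o(n)$ cells. For convergent shapes we recover the rate function of \cite{MN22}.

\begin{corollary}\label{cor}
Suppose that $n\to\infty$, and that the row lengths and column lengths, sorted decreasingly and divided by $n$, converge to $(\alpha_i)$ and $(\beta_j)$ with $\alpha_1,\beta_1<1$. If $0<y<\frac14(1-\sum\alpha_i^2-\sum\beta_j^2)$, then
$$\proba[X\geq ny]\asymp n^{-1/2}\,\E^{-n\Lambda^*_\theta(y)}\qquad\text{and}\qquad\frac1n\log\proba[X\geq ny]\to-\Lambda^*_{(\alpha,\beta)}(y).$$
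\end{corollary}

Both theorems come from the following statement.

\begin{main}[Rigidity of Littlewood--Richardson measures]\label{main:rigidity}
For each $K>0$, there is a constant $C$ such that, for every skew shape $\theta$ and every $q=\E^t$ with $|t|\leq K/D$,
$$\var_q\Big(\sum_{\square\in\nu}\frac{q^{c(\square)}-1}{t}\Big)\leq Cn^2\qquad\text{and}\qquad\esper_q[\ex(\nu)]\leq C.$$
For $t=0$, the summand is understood as $c(\square)$.
\end{main}

\begin{remark}
The threshold $y_\theta$ is optimal. For a straight shape, $\maj$ lies between $\sum\binom{\nu'_j}2$ and $\binom n2-\sum\binom{\nu_i}2$. By dominance, the values of $\maj$ on $\ST(\theta)$ therefore fit in an interval of length
$$\binom n2-\sum_i\binom{r_i}2-\sum_j\binom{r'_j}2\leq2y_\theta n^2,$$
while Theorem \ref{main:ld} reaches $(1-\eps)y_\theta n^2$ on both sides of the mean. In the arXiv version of \cite{MN22}, the threshold is written $\frac14(1-\sum\alpha_i^2+\sum\beta_j^2)$. The last sign should be a minus, since $\phi$ is even.
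\end{remark}

\begin{remark}
Two features of Theorem \ref{thm:MN} are false for skew shapes. Take $\theta_k=(2m+k,m)/(k)$, with $k$ fixed and $n=3m\to\infty$. For $q=\E^{z/n}$, Equation \eqref{eq:det} gives
$$\frac{Z(\theta_k)}{\eta(2m)\eta(m)}=1-\prod_{j=0}^k\frac{[m-j]}{[2m+j+1]}\longrightarrow1-(1+\E^{z/3})^{-k-1}.$$
All these shapes have the same limit parameter and the same function $\Lambda_\theta$. However, $\Psi_{\theta_1}-\Psi_{\theta_0}$ converges to $\log(1+(1+\E^{z/3})^{-1})$ plus an affine function, so the residue is not determined by the Thoma parameter. Moreover, for $k=1$, Hurwitz's theorem shows that $\esper[\E^{zX}]$ has zeros converging to $3\log2+3\I\pi$. So no expansion can hold on the whole of $\frac12\mathscr D_0$.

In general, we bound $\Psi_\theta$, and \eqref{eq:det} computes it exactly, but we do not classify its possible limits. Nor do we prove Theorem \ref{main:laplace} on a complex neighbourhood of $\R$. For straight shapes, Theorem \ref{thm:MN} remains more precise on these two points.
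\end{remark}

The proofs are organised as follows.
\begin{itemize}
\item We express some expectations under $\proba_q$ as sums over the corners of $\theta$ (Subsection \ref{sub:corners}). A correlation inequality of Lam, Postnikov and Pylyavskyy then gives the variance bound (Subsection \ref{sub:variance}).
\item We build a corner sum which measures the excess (Subsections \ref{sub:lines} and \ref{sub:cubic}), and we bound it one diagonal at a time (Subsection \ref{sub:local}). This is the key step.
\item A differential inequality turns Theorem \ref{main:rigidity} into Theorem \ref{main:laplace} (Subsection \ref{sub:laplace}). Theorem \ref{main:ld} follows by exponential tilting (Subsections \ref{sub:leading} and \ref{sub:tilting}).
\end{itemize}

\section{Observables of skew shapes}
In this section, $q=\E^t$ with $0<|t|\leq K/D$; the case $t=0$ follows by continuity. The letter $C$ and the symbols $O(\cdot)$ involve constants which depend only on $K$. We delete the empty rows and columns of $\theta$, which changes none of the quantities under study. The contents then lie in an interval of length less than $D$. Subshapes of $\theta$ keep their contents. We set $\delta=q+q^{-1}-2=O(t^2)$.

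\subsection{Corner weights}\label{sub:corners}
Order the cells coordinatewise. In the sums below, $u$ runs over the minimal cells of $\theta$ and $v$ over its maximal cells. We define
$$\pi_\theta(u)=\frac{Z(\theta\setminus u)}{Z(\theta)}\qquad;\qquad\pi^*_\theta(v)=\frac{Z(\theta\setminus v)}{Z(\theta)}.$$
For a linear operator $L$ on symmetric functions, let $\langle L\rangle_\theta=\rho(Ls_\theta)/\rho(s_\theta)$. By linearity,
\begin{equation}\label{eq:mean}
\langle L\rangle_\theta=\esper_q[\langle L\rangle_\nu].
\end{equation}

\begin{lemma}\label{lem:corner}
For every skew shape,
\begin{equation}\label{eq:chevalley}
\sum_uq^{c(u)}\pi_\theta(u)=\sum_{\square\in\theta}q^{c(\square)}\qquad;\qquad\sum_vq^{-c(v)}\pi^*_\theta(v)=\sum_{\square\in\theta}q^{-c(\square)}.
\end{equation}
Moreover, $\sum_u\pi_\theta(u)=\sum_v\pi^*_\theta(v)$. This common value $A(\theta)$ and the quantity
$$B(\theta)=\sum_vc(v)\,\pi_\theta^*(v)-\sum_uc(u)\,\pi_\theta(u)$$
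are both of the form $\langle L\rangle_\theta$, with $L$ independent of $\theta$.
\end{lemma}

The identities \eqref{eq:chevalley} are instances of the Chevalley recurrence which underlies Naruse's hook formula; see \cite{MPP18,Kon20}.

\begin{proof}
The $i$-th row has contents $\xi_i,\ldots,x_i-1$. Replacing $\xi_j$ by $\xi_j+1$ in \eqref{eq:det} gives $Z(\theta\setminus u)$ if row $j$ starts with a minimal cell $u$, and $0$ otherwise. Replacing $x_i$ by $x_i-1$ acts in the same way with maximal cells. Since $\eta(m-1)=[m]\,\eta(m)$ for every integer $m$,
$$q^{\xi}\,\eta(x-\xi-1)=\frac{q^\xi-q^x}{1-q}\,\eta(x-\xi).$$
So in $\sum_uq^{c(u)}Z(\theta\setminus u)$, each term of the determinant $Z(\theta)$ is multiplied by the same factor $\sum_i\frac{q^{\xi_i}-q^{x_i}}{1-q}=\sum_\square q^{c(\square)}$. The second identity is proved in the same way, with the multiplier $q^{1-x}$.

Now let $L$ be the derivation $h_m\mapsto h_{m-1}$. Differentiating the Jacobi--Trudi determinant by columns or by rows gives the two expressions of $A(\theta)$. The derivation $h_m\mapsto(m-1)h_{m-1}$ gives $B(\theta)$, because $x_i-\xi_j-1=(x_i-1)-\xi_j$.
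\end{proof}

A straight shape has a single minimal cell, with content $0$. Hence
\begin{equation}\label{eq:A}
A(\nu)=\sum_{\square\in\nu}q^{c(\square)}\qquad;\qquad A(\theta)=\esper_q[A(\nu)]\leq Cn.
\end{equation}
The same upper bound holds for every skew shape included in $\theta$.

By \cite[Theorem 5]{LPP07}, the difference $s_{(\lambda\cup\kappa)/(\mu\cup\sigma)}\,s_{(\lambda\cap\kappa)/(\mu\cap\sigma)}-s_{\lambda/\mu}\,s_{\kappa/\sigma}$ is Schur positive for any two skew shapes $\lambda/\mu$ and $\kappa/\sigma$. Since $\rho$ is positive on Schur functions, we obtain at once:

\begin{lemma}\label{lem:monotone}
As long as $u$ remains a minimal cell, $\pi_{\lambda/\mu}(u)$ is non-decreasing in $\lambda$ and in $\mu$ for inclusion. As long as $v$ remains a maximal cell, $\pi^*_{\lambda/\mu}(v)$ is non-increasing in $\lambda$.
\end{lemma}

We also need an inequality in the opposite direction. It comes from a form of the branching rule for factorial Schur functions \cite{Mac92}.

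\begin{lemma}\label{lem:lastrow}
Let $\bar\theta$ be obtained from a skew shape $\theta$ by deleting its last row, of index $d$. If $u$ is a minimal cell of $\bar\theta$ and $g=c(u)-\xi_d$, then
$$\pi_\theta(u)\leq\Big(1+\frac1{q\,[g]}\Big)\pi_{\bar\theta}(u).$$
\end{lemma}

\begin{proof}
Divide the $i$-th row of the matrix in \eqref{eq:det} by $\eta(x_i-\xi_d)>0$, and subtract from each row the next one. The last column becomes $(0,\ldots,0,1)$. For $y>\xi_d$,
$$\frac{\eta(y-\xi_j)}{\eta(y-\xi_d)}-\frac{\eta(y-1-\xi_j)}{\eta(y-1-\xi_d)}=q^{-\xi_j}[\xi_j-\xi_d]\;\frac{q^y}{\eta(y-1-\xi_d)}\;\eta(y-\xi_j).$$
Sum this over $x_{i+1}<y\leq x_i$, and expand by multilinearity. Writing $\bar\theta=\bar\lambda/\bar\mu$, we get
$$Z(\theta)=\prod_{j<d}q^{-\xi_j}[\xi_j-\xi_d]\sum_{\kappa\,:\,\lambda_{i+1}\leq\kappa_i\leq\lambda_i}w_\kappa\,Z(\kappa/\bar\mu),$$
where $\kappa=(\kappa_1,\ldots,\kappa_{d-1})$, and where the weights $w_\kappa>0$ do not depend on $\bar\mu$. Adding $u$ to $\bar\mu$ multiplies the product by $\frac{[g+1]}{q[g]}=1+\frac1{q[g]}$. By Lemma \ref{lem:monotone}, it multiplies each $Z(\kappa/\bar\mu)$ by at most $\pi_{\bar\theta}(u)$.
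\end{proof}

\subsection{The variance bound}\label{sub:variance}
\begin{proof}[Proof of the first part of Theorem \ref{main:rigidity}]
For two distinct minimal cells, let $\pi(u,u')=Z(\theta\setminus\{u,u'\})/Z(\theta)$, and set $\pi(u,u)=0$. Let $H(u)$ and $V(u)$ be the analogous ratios for the horizontal and the vertical domino starting at $u$; they are $0$ when the domino cannot be added to $\mu$ inside $\lambda$. Put
$$P=\tfrac12\sum_{u,u'}\pi(u,u'),\quad H=\sum_uH(u),\quad V=\sum_uV(u),\quad w(u,u')=\pi(u,u')-\pi_\theta(u)\pi_\theta(u').$$
By Lemma \ref{lem:monotone}, $w(u,u')\geq0$ for $u\neq u'$. Subtract the first identity \eqref{eq:chevalley} for $\theta$ from the same identity for $\theta\setminus u$, and multiply by $q^{-c(u)}\pi_\theta(u)$:
$$\sum_{u'}q^{c(u')-c(u)}\,w(u,u')=-\pi_\theta(u)-qH(u)-q^{-1}V(u).$$
Consider the skewing operator $Q=h_1^\perp+q\,h_2^\perp+q^{-1}e_2^\perp$. By the Pieri rules,
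$$\langle Q\rangle_\theta=A(\theta)+q(H+P)+q^{-1}(V+P).$$
Since $\sum_{u,u'}w(u,u')=2P-A(\theta)^2$, the two last displays yield
$$\langle Q\rangle_\theta=A(\theta)^2+\delta P-\sum_{u\neq u'}\big(\cosh(t(c(u)-c(u')))-1\big)\,w(u,u')\leq A(\theta)^2+\delta P.$$
For a straight shape, the same identity reads $\langle Q\rangle_\nu=A(\nu)^2$. Therefore, by \eqref{eq:mean},
$$\var_q(A(\nu))=\langle Q\rangle_\theta-A(\theta)^2\leq\delta P.$$
Finally, $2P\leq\sum_u\pi_\theta(u)A(\theta\setminus u)\leq Cn^2$, and we divide by $t^2$.
\end{proof}

\subsection{Sums over rows and columns}\label{sub:lines}
For a $C^1$ function $g:[-D,D]\to\mathbb C$ with $g(0)=0$, we set $\|g\|=\sup_{x\neq0}|g'(x)/x|$ and
$$\Sigma_g(\theta)=\sum_i\sum_{k=0}^{r_i-1}g(k)+\sum_j\sum_{k=0}^{r'_j-1}g(-k).$$

\begin{lemma}\label{lem:lines}
Suppose that $c^\theta_\nu>0$ and $\|g\|<\infty$.
\begin{enumerate}
\item We have $\sum_{\square\in\nu}g(c(\square))=\Sigma_g(\nu)+O(\|g\|n^2)$.
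\item If $g$ is even, then
$$\sum_{\square\in\nu}g(h(\square))=\Sigma_g(\nu)+O(\|g\|n^2)\quad;\quad\sum_{\square\in\theta}\int_0^1g(s\,\ell(\square))\,ds=\Sigma_g(\theta)+O(\|g\|n^2).$$
\item We have $|\Sigma_g(\nu)-\Sigma_g(\theta)|\leq\|g\|\,n^2\,\ex(\nu)$. If $g$ is real and $g'(x)/x\geq\epsilon>0$, then also $\Sigma_g(\nu)-\Sigma_g(\theta)\geq\epsilon n^2(\ex(\nu)-3)/6$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The cell $(i+1,j+1)$ contributes $g(j-i)-g(j)-g(-i)=O(\|g\|\,ij)$ to the difference, and $ij\leq n$.

(2) A cell with arm $a$ and leg $l$ contributes $g(a+l+1)-g(a)-g(l)=O(\|g\|(a+1)(l+1))$. The products $(a+1)(l+1)$ count distinct ordered pairs of cells, so their sum is at most $n^2$. For the second formula, $\sum_{k<r}g(k)=r\int_0^1g(sr)\,ds+O(\|g\|r^2)$. So, up to $O(\|g\|n^2)$,
$$\Sigma_g(\theta)=\sum_{(i,j)\in\theta}\int_0^1\big(g(sr_i)+g(sr'_j)\big)\,ds.$$
The shorter of the two lengths contributes $O(\|g\|\,r_ir'_j)$, and $\sum_{i,j}r_ir'_j=n^2$.

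(3) If $g$ is real and $xg'(x)\geq0$, then the two sequences $r\mapsto\sum_{k<r}g(\pm k)$ are convex. Dominance and Karamata's inequality give $\Sigma_g(\nu)\geq\Sigma_g(\theta)$. Apply this to $\|g\|x^2/2-\Re(\zeta g)$ with $|\zeta|=1$, and to $g-\epsilon x^2/2$. It remains to note that $\Sigma_{x^2/2}(\nu)-\Sigma_{x^2/2}(\theta)$ lies between $n^2(\ex-3)/6$ and $n^2\ex/6$, because $\sum_{k<r}\frac{k^2}2=\frac{r^3}6-\frac{r^2}4+\frac r{12}$.
\end{proof}

\subsection{A cubic observable}\label{sub:cubic}
Let $a(s)=\frac{q^s-1}t$ and $b(s)=\frac{1-q^{-s}}t$ for $s\geq0$, and let $a(s)=b(s)=0$ for $s\leq0$. Both functions are non-decreasing. For an integer $p$, we define
$$\varrho_\theta(p)=\sum_ua(c(u)-p)\,\pi_\theta(u)+\sum_vb(c(v)-p)\,\pi^*_\theta(v)-\sum_{\square\in\theta}(a+b)(c(\square)-p).$$
This vanishes if all the contents are at most $p$. By Lemma \ref{lem:corner}, it also vanishes if all the contents are at least $p$. We set $\cub(\theta)=\sum_p\varrho_\theta(p)$, which is invariant by translation of $\theta$. For $s\geq0$,
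$$t\sum_{j=0}^sa(j)=\frac{q\,(q^s-1)}{q-1}-s\qquad;\qquad t\sum_{j=0}^sb(j)=s-\frac{1-q^{-s}}{q-1}.$$
Summing over the integers $p\geq\min_\square c(\square)$ and using Lemma \ref{lem:corner} again, we get
\begin{equation}\label{eq:T}
t\,\cub(\theta)=B(\theta)-\frac{q+1}{q-1}\,(A(\theta)-n),\qquad\text{hence}\qquad\cub(\theta)=\esper_q[\cub(\nu)].
\end{equation}
Let $\gamma(x)=t^{-2}(1-(1-tx)\E^{tx})$, so that $\gamma(0)=0$ and $\gamma'(x)=x\,\E^{tx}$.

\begin{lemma}\label{lem:straight}
If $\nu$ is a partition with $\nu_1,\nu_1'\leq D$, then $\cub(\nu)=\sum_{\square\in\nu}\gamma(c(\square))+O(|\nu|^2)$.
\end{lemma}

\begin{proof}
We use the partial fraction expansion which underlies Kerov's $q$-hook walk \cite{Ker93}. For a straight shape with $d$ rows, \eqref{eq:det} is a Vandermonde determinant, proportional to $\prod_{i<j}(q^{x_j}-q^{x_i})/\prod_i[x_i+d-1]!$. So the last cell of row $i$ has weight
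$$\pi_i^*=[x_i+d-1]\prod_{j\neq i}\frac{q^{x_j}-q^{x_i-1}}{q^{x_j}-q^{x_i}},$$
which is $0$ if this cell is not maximal. Telescoping along the rows, with $c=c(\square)$, gives
$$F(Y):=\prod_{\square\in\nu}\Big(1+\frac{\delta Yq^{c}}{(Y+q^{c})^2}\Big)=\prod_{\square\in\nu}\frac{(Y+q^{c+1})(Y+q^{c-1})}{(Y+q^c)^2}=\frac{Y+q^{-d}}{Y+1}\prod_{i=1}^d\frac{Y+q^{x_i}}{Y+q^{x_i-1}}.$$
Since $F(0)=F(\infty)=1$, a comparison of the residues at the points $-q^{x_i-1}$ shows that
$$\sum_v\frac{\pi^*_\nu(v)}{Y+q^{c(v)}}=\frac{(1+Y)(F(Y)-1)}{\delta Y}.$$
We have $q^c\asymp1$ and $\delta|\nu|\leq\delta D^2\leq C$. Expanding the first product, we see that for $Y>0$ the right-hand side equals
$$\sum_{\square\in\nu}\frac{(1+Y)\,q^c}{(Y+q^c)^2}+O\Big(\frac{\delta|\nu|^2\,Y}{(1+Y)^3}\Big).$$
Subtract this from $A(\nu)/(1+Y)$, and integrate over $Y>0$. Since $\int_0^\infty(\frac1{Y+1}-\frac1{Y+q^c})\,dY=tc$, we obtain
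$$t\,B(\nu)=\sum_{\square\in\nu}(tc\,q^c+q^c-1)+O(t^2|\nu|^2).$$
We conclude with \eqref{eq:A}, \eqref{eq:T} and $\frac{q+1}{q-1}=\frac2t+O(t)$.
\end{proof}

\subsection{Localisation along the diagonals}\label{sub:local}
We call \emph{line} a row or a column of $\theta$, considered as a skew shape in itself.

\begin{proposition}\label{prop:key}
We have $\cub(\theta)\leq\sum_{R\text{ line}}\cub(R)+Cn^2$.
\end{proposition}

\begin{proof}
\emph{Step 1: a symmetry.} A reflection $(i,j)\mapsto(i_0-j,i_0-i)$ preserves the contents. It exchanges rows with columns, and minimal with maximal cells. It is composed of a half-turn, which preserves $s_\theta$, and of a transposition. The latter complements the descent sets, so it changes $q$ into $q^{-1}$ in $Z$. Since $t\mapsto-t$ exchanges $a$ and $b$, the function $\varrho$ is invariant if we reflect the shape and change $t$ into $-t$.

If $R$ is a row with contents $0,\ldots,r-1$ and $0\leq p<r$, then $\pi^*_R=[r]$, and
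$$\varrho_R(p)=\frac1t\sum_{c=0}^{r-1}\big(q^c-q^{|c-p|}\big)\geq0.$$
Indeed, the $k$-th smallest of the numbers $|c-p|$ is at most $k-1$. By symmetry, $\varrho_R\geq0$ for every line.

\medskip
\emph{Step 2: choice of a scale.} Let $k(p)$ be the number of cells with content $p$. Let $m(p)$ be the least integer $m\geq1$ such that $m\geq2k(p)$ and $m\geq2k(p+m)$. Each $j$ with $1\leq j<m(p)$ satisfies $j<2k(p)$ or $j<2k(p+j)$, so $\sum_p(m(p)-1)\leq4n$. There are at most $D\leq2n$ integers $p$ between the extreme contents of $\theta$, and the sum of $m(p)$ over them is thus at most $6n$. So it suffices to prove that, for each such $p$ and with $m=m(p)$,
\begin{equation}\label{eq:local}
\varrho_\theta(p)\leq\sum_{R\text{ line}}\varrho_R(p)+Cnm.
\end{equation}

Suppose that the contents $p$ and $p+m$ both occur in some row $i$, and also both occur in some column, in rows $i'$ and $i'-m$. The diagonals of a skew shape are intervals, so $|i-i'|<k(p)$ and $|i-i'+m|<k(p+m)$. This gives $m<k(p)+k(p+m)$, which is absurd. By Step 1, we may therefore assume that \emph{no column contains both contents $p$ and $p+m$}.

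We denote $\theta_{\leq l}$ the union of the first $l$ rows of $\theta$. Let $\theta^+=\theta_{\leq l_0}$ be the union of the rows whose contents all exceed $p+m$; it may be empty.

\medskip
\emph{Step 3: the minimal cells.} Let $\theta^\circ$ be the union of the columns whose contents all exceed $p$. These are the last columns of $\theta$, so $\theta^\circ=\lambda/\sigma$ with $\sigma\supset\mu$. By our assumption, $\theta^\circ$ contains every cell with content at least $p+m$. So it consists of $\theta^+$ and of some further rows, each of which starts at a content at most $p+m$. In $\theta$, such a further row either contains the content $p$, or starts at a content in $(p,p+m]$. Hence there are at most $k(p)+m\leq2m$ further rows.

Put $\tilde a(u)=a(c(u)-p-m)$, which vanishes unless $u\in\theta^+$. We have $0\leq a(c(u)-p)-\tilde a(u)\leq Cm$. By \eqref{eq:A} and Lemma \ref{lem:monotone},
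$$\sum_ua(c(u)-p)\,\pi_\theta(u)\leq\sum_{u\in\theta^+}\tilde a(u)\,\pi_{\theta^\circ}(u)+Cnm.$$
We now delete the further rows of $\theta^\circ$ one by one, starting from the last. At each deletion, the number $g$ of Lemma \ref{lem:lastrow} satisfies $g\geq c(u)-p-m$, so
$$\frac{\tilde a(u)}{q[g]}\leq\frac{a(g)}{q[g]}=\frac{q-1}{qt}\leq C.$$
By \eqref{eq:A}, the sum decreases by at most $Cn$ at each deletion. Therefore,
\begin{equation}\label{eq:min}
\sum_ua(c(u)-p)\,\pi_\theta(u)\leq\sum_ua(c(u)-p)\,\pi_{\theta^+}(u)+Cnm.
\end{equation}

\medskip
\emph{Step 4: the maximal cells.} Let $y_i=x_i-1$ be the last content of row $i$. Let $\pi^*_i(\cdot)$ be the weight of the corresponding cell, equal to $0$ if this cell is not maximal. Set $\varpi_i=\pi^*_i(\theta^+)$ for $i\leq l_0$, and $\varpi_i=[r_i]$ for $i>l_0$. We claim that, for every $l$,
$$\sum_{i\leq l}q^{-y_i}\,\pi^*_i(\theta)\leq\sum_{i\leq l}q^{-y_i}\,\varpi_i.$$
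For $l\leq l_0$, this holds term by term by Lemma \ref{lem:monotone}. For $l>l_0$, the same lemma bounds the left-hand side by $\sum_{i\leq l}q^{-y_i}\pi^*_i(\theta_{\leq l})$. By \eqref{eq:chevalley}, this sum and the right-hand side are both equal to $\sum_{\square\in\theta_{\leq l}}q^{-c(\square)}$.

Now $b(y_i-p)=q^{p-y_i}\,a(y_i-p)$, and $a(y_i-p)$ is non-negative and non-increasing in $i$. Abel summation gives
\begin{equation}\label{eq:max}
\sum_vb(c(v)-p)\,\pi^*_\theta(v)\leq\sum_vb(c(v)-p)\,\pi^*_{\theta^+}(v)+\sum_{i>l_0}b(y_i-p)\,[r_i].
\end{equation}
Adding \eqref{eq:min} and \eqref{eq:max}, and using $a\geq0$, we obtain
$$\varrho_\theta(p)\leq\varrho_{\theta^+}(p)+\sum_{i>l_0}\varrho_{\text{row }i}(p)+Cnm.$$
The first term vanishes, because all the contents of $\theta^+$ exceed $p$. Since $\varrho_R\geq0$ for the remaining lines, this proves \eqref{eq:local}.
\end{proof}

\begin{proof}[Proof of the second part of Theorem \ref{main:rigidity}]
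Lemma \ref{lem:straight}, applied to each line, and Proposition \ref{prop:key} give $\cub(\theta)\leq\Sigma_\gamma(\theta)+Cn^2$. On the other hand, $\E^{-K}\leq\gamma'(x)/x\leq\E^K$ on $[-D,D]$. By \eqref{eq:T} and Lemmas \ref{lem:straight} and \ref{lem:lines},
$$\cub(\theta)\geq\esper_q[\Sigma_\gamma(\nu)]-Cn^2\geq\Sigma_\gamma(\theta)+\tfrac16\,\E^{-K}n^2\,\esper_q[\ex(\nu)]-Cn^2.$$
The two bounds imply $\esper_q[\ex(\nu)]\leq C$.
\end{proof}

\section{Asymptotics of the distribution of \texorpdfstring{$\maj(T)$}{maj(T)}}
Transposing the shape changes $X$ into $-X$, and it preserves $\Lambda_\theta$ and $D$. So it suffices to treat non-negative $z$ and upper tails.

\subsection{The log-Laplace transform}\label{sub:laplace}
Let $\Gamma(\nu)=\sum_{\square\in\nu}c(\square)$. By \eqref{eq:hook}, the logarithm of the Laplace transform of $\maj/n$ on $\ST(\nu)$ is, for $z\in\mathscr D_0$,
$$\frac z{2n}\Big(\binom n2-\Gamma(\nu)\Big)+\sum_{k=1}^n\phi\Big(\frac{kz}n\Big)-\sum_{\square\in\nu}\phi\Big(\frac{h(\square)z}n\Big).$$
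We write the difference of the two sums as $n\Lambda_\theta(z)+R_\nu(z)$, and we set
$$W_\nu(z)=-\frac z{2n}\big(\Gamma(\nu)-\esper_1[\Gamma]\big)+R_\nu(z).$$
The function $R_\nu$ is even and vanishes at $0$. Averaging over $\nu$, we get, for real $z$ and $q=\E^{z/n}$,
\begin{equation}\label{eq:mixture}
\E^{\Psi_\theta(z)}=\esper_1\big[\E^{W_\nu(z)}\big]\qquad;\qquad\proba_q[\nu]=\E^{W_\nu(z)-\Psi_\theta(z)}\,\proba_1[\nu].
\end{equation}

\begin{lemma}\label{lem:R}
If $c^\theta_\nu>0$, then $|R''_\nu(z)|\leq C(1+\ex(\nu))$. The constant is uniform for $z\in\R$, and for $z$ in any fixed compact subset of $\mathscr D_0$.
\end{lemma}

\begin{proof}
Let $g(x)=(x/n)^2\phi''(xz/n)$. We have
\begin{equation}\label{eq:phi}
s^2\phi''(s)=1-\Big(\frac{s/2}{\sinh(s/2)}\Big)^2.
\end{equation}
The derivative of this even function, divided by $s$, is bounded on $\R$ and on compact subsets of $\mathscr D_0$. Hence $|g'(x)|\leq C|x|/n^2$ for $|x|\leq n$, and no larger argument occurs below or in the proof of Lemma \ref{lem:lines}. Now
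$$R''_\nu(z)=\Big(\sum_{k=1}^ng(k)-\int_0^ng\Big)-\Big(\sum_{\square\in\nu}g(h(\square))-\sum_{\square\in\theta}\int_0^1g(s\,\ell(\square))\,ds\Big).$$
The first bracket is $O(1)$, and the second is $O(1+\ex(\nu))$ by Lemma \ref{lem:lines}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:laplace}]
Let $0\leq z\leq Kn/D$, $t=z/n$ and $q=\E^t$. Theorem \ref{main:rigidity} does not bound the variance of $W'_\nu(z)$, so we compare this variable with
$$U_\nu(z)=\frac1{2n}\Big(\sum_{\square\in\nu}\frac{q^{c(\square)}-1}t-\esper_1[\Gamma]-\Sigma_{g_t}(\theta)\Big),\qquad\text{where }g_t(x)=\frac{\E^{tx}-1}t-x.$$
By Theorem \ref{main:rigidity}, $\var_q(U_\nu(z))\leq C$. Since $\partial_tg_t=\gamma$, Lemma \ref{lem:lines} gives $|U'_\nu(z)|\leq C(1+\ex(\nu))$. Moreover, $U_\nu(0)=-W'_\nu(0)$. Together with Lemma \ref{lem:R}, this yields
\begin{equation}\label{eq:WU}
|W'_\nu(z)+U_\nu(z)|\leq Cz\,(1+\ex(\nu)).
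\end{equation}
Set $f(z)=\esper_q[U_\nu(z)]$ and $v(z)=\var_q(W'_\nu(z))$. Note that $f(0)=\Psi'_\theta(0)=0$. We differentiate \eqref{eq:mixture} and use the bound $\esper_q[\ex]\leq C$:
\begin{align*}
\Psi'_\theta(z)&=\esper_q[W'_\nu(z)]=-f(z)+O(z);\\
\Psi''_\theta(z)&=v(z)+\esper_q[R''_\nu(z)]=v(z)+O(1);\\
|f'(z)|&=\big|\mathrm{cov}_q(U_\nu(z),W'_\nu(z))+\esper_q[U'_\nu(z)]\big|\leq C\sqrt{v(z)}+C.
\end{align*}
Let $J=\int_0^zv$. The two first lines give $J\leq|f(z)|+Cz$. The third line and the Cauchy--Schwarz inequality give $|f(z)|\leq C\sqrt{zJ}+Cz$. Hence $J\leq Cz$, and then $|f(z)|\leq Cz$ and $|\Psi'_\theta(z)|\leq Cz$. One more integration ends the proof.
\end{proof}

Since $D\leq2n$, the bounds on $f$, on the variance of $U_\nu$ and on the excess combine with \eqref{eq:WU} to give
\begin{equation}\label{eq:tight}
\esper_q\big[\,|W'_\nu(h)|+\ex(\nu)\,\big]\leq C\qquad\text{for }0\leq h\leq K\text{ and }q=\E^{h/n}.
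\end{equation}

\subsection{Properties of the leading term}\label{sub:leading}
Let $\chi(z)=z\Phi'(z)=\phi(z)-\Phi(z)$, and let $G(s)$ be the number of cells of $\theta$ with $\ell(\square)\leq sn$. Then
\begin{equation}\label{eq:chi}
n\Lambda_\theta(z)=\int_0^1\frac{\chi(sz)}s\,G(s)\,ds\qquad;\qquad N:=\int_0^1G(s)\,ds=4ny_\theta\geq\aft(\theta).
\end{equation}

\begin{lemma}\label{lem:chi}
We have $\chi''>0$ on $\R$, and $\chi'(h)\to\frac14$ as $h\to+\infty$. For all $K,L>0$, there is $\epsilon>0$ such that
$$\Re\chi(h+\I\xi)\leq\chi(h)-\epsilon\xi^2\qquad\text{for }0\leq h\leq K\text{ and }|\xi|\leq Lh.$$
\end{lemma}

\begin{proof}
The function \eqref{eq:phi} increases on $(0,\infty)$, so $\chi''(h)=\phi''(h)-\int_0^1s^2\phi''(sh)\,ds>0$ for $h\neq0$; and $\chi''(0)=\frac1{18}$. The limit of $\chi'$ comes from $\phi'(+\infty)=\frac12$.

The quotient $(\chi(h)-\Re\chi(h+\I\xi))/\xi^2$ extends continuously to $\xi=0$, with the value $\chi''(h)/2$. By compactness, it suffices to prove that it is positive for $h>0$ and $\xi\neq0$. Put $x=|\xi|/2$ and $w(s)=\sin^2(sx)/\sinh^2(sh/2)$. From $|\sinh(y+\I x)|^2=\sinh^2y+\sin^2x$, we get
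$$2\big(\chi(h)-\Re\chi(h+\I\xi)\big)=\int_0^1\log(1+w(s))\,ds-\log(1+w(1)).$$
This is positive if $\sin x=0$. Otherwise, we apply Jensen's inequality to the increasing convex function $y\mapsto\log(1+\E^y)$, and it is enough to show that $\int_0^1\log w>\log w(1)$. As $\sinh(sh/2)<s\sinh(h/2)$ for $0<s<1$, this follows from
$$\int_0^1\log\frac{|\sin sx|}s\,ds\geq\log|\sin x|.$$
For $x<\pi$, this inequality holds by concavity of the sine. For $x>\pi$, the Fourier series of $\log|\sin|$ shows that the integral equals
\[1-\log2-\frac1{2x}\sum_{k\geq1}\frac{\sin2kx}{k^2}\geq1-\log2-\frac\pi{12}>0.\qedhere\]
\end{proof}

Suppose that $N>0$. By \eqref{eq:chi}, $\Lambda_\theta$ is even and strictly convex, with limiting slope $y_\theta$. Since $G$ is non-decreasing, Chebyshev's integral inequality gives, for $h\geq0$,
$$n\Lambda'_\theta(h)\geq N\int_0^1\chi'(sh)\,ds\qquad;\qquad\int_0^1s\,G(s)\,ds\geq\frac N2.$$
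The first inequality shows that the parameter $h$ of Theorem \ref{main:ld} is at most some $K=K(\eps)$. The second one shows that, for $0\leq h\leq K$ and $|\xi|\leq Lh$,
\begin{equation}\label{eq:decay}
n\Lambda''_\theta(h)\asymp N\qquad;\qquad n\,\Re\big(\Lambda_\theta(h+\I\xi)-\Lambda_\theta(h)\big)\leq-\tfrac12\,\epsilon N\xi^2.
\end{equation}
Finally, $n\Lambda_\theta'''=O(N)$ on compact subsets of $\mathscr D_0$.

\subsection{Exponential tilting}\label{sub:tilting}
We follow the scheme of Bahadur and Rao \cite{BR60}, as in \cite{MN22}, with the smoothing method of Stone \cite{Sto67}. The new point is to work conditionally on $\nu$.

\begin{proof}[Proof of Theorem \ref{main:ld}]
Let $\widetilde\esper$ be the expectation under the law with density $\E^{hX}/\esper[\E^{hX}]$. Set $Y=X-ny$, $\sigma^2=n\Lambda''_\theta(h)$, $\tau=h\sigma$ and $f_0(x)=\E^{-x}1_{x\geq0}$. Then
$$\proba[Y\geq0]=\E^{-n\Lambda^*_\theta(y)+\Psi_\theta(h)}\;\widetilde\esper\big[\E^{-hY}1_{Y\geq0}\big].$$
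We have to show that the last factor is equivalent to $M(\tau)$. It suffices to do so along sequences such that $N\to\infty$ and such that $\tau$ has a limit in $[0,\infty]$.

Let $q=\E^{h/n}$. By \eqref{eq:mixture}, the tilted law of $Y$ is the mixture under $\proba_q$ of probability measures $F_\nu$, whose characteristic functions are
$$\widehat F_\nu(\xi)=\exp\Big(n\big(\Lambda_\theta(h+\I\xi)-\Lambda_\theta(h)-\I\xi y\big)+W_\nu(h+\I\xi)-W_\nu(h)\Big).$$
Fix $L>0$. For $|\xi|\leq\max(1,Lh)$, the point $h+\I\xi$ stays in a fixed compact subset of $\mathscr D_0$. So Lemma \ref{lem:R} gives
\begin{equation}\label{eq:taylor}
W_\nu(h+\I\xi)-W_\nu(h)=\I\xi\,W'_\nu(h)+O\big((1+\ex(\nu))\,\xi^2\big).
\end{equation}
Since $\sigma^2\asymp N\to\infty$, it follows from \eqref{eq:tight} that $\widehat F_\nu(\zeta/\sigma)\to\E^{-\zeta^2/2}$ in $\proba_q$-probability, for each fixed $\zeta$. Hence $Y/\sigma$ converges in distribution to a standard Gaussian under the tilted law. This settles the case where $\tau$ has a finite limit.

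Suppose now that $\tau\to\infty$. Let $f$ be a continuous integrable function whose Fourier transform $\widehat f$ is supported in $[-L,L]$; in particular $f$ is bounded. By Fourier inversion,
$$\tau\int f(hx)\,F_\nu(dx)=\frac1{2\pi}\int_{|\zeta|\leq L\tau}\widehat f(\zeta/\tau)\,\widehat F_\nu(\zeta/\sigma)\,d\zeta.$$
We average over $\nu$. By \eqref{eq:tight}, the event $\{\ex(\nu)>N^{3/4}\}$ contributes $O(\tau N^{-3/4})=o(1)$. Outside this event, and for $N$ large, \eqref{eq:decay} and \eqref{eq:taylor} give $|\widehat F_\nu(\zeta/\sigma)|\leq\E^{-\epsilon'\zeta^2}$ for $|\zeta|\leq L\tau$, with a fixed $\epsilon'>0$. By dominated convergence,
\begin{equation}\label{eq:stone}
\tau\,\widetilde\esper[f(hY)]\longrightarrow\frac1{\sqrt{2\pi}}\int_\R f.
\end{equation}
There exist such functions $f_-\leq f_0\leq f_+$ with $\int(f_+-f_-)$ arbitrarily small \cite{GV81}. So \eqref{eq:stone} also holds for $f_0$, that is to say $\widetilde\esper[\E^{-hY}1_{Y\geq0}]\sim(\tau\sqrt{2\pi})^{-1}\sim M(\tau)$.
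\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
We have $\sum_{(i,j)\in\theta}\min(r_i,r'_j)^2\leq n^2$ and $\Phi(z)=O(z^2)$ on $\R$. Therefore,
$$\Lambda_\theta(z)=\Phi(z)-\sum_i\frac{r_i}n\,\Phi\Big(\frac{r_iz}n\Big)-\sum_j\frac{r'_j}n\,\Phi\Big(\frac{r'_jz}n\Big)+O\Big(\frac{z^2}n\Big),$$
and likewise $4y_\theta=1-\sum(r_i/n)^2-\sum(r'_j/n)^2+O(n^{-1/2})$. The $i$-th longest row or column has length at most $n/i$. By dominated convergence, $\Lambda_\theta\to\Lambda_{(\alpha,\beta)}$ locally uniformly on $\R$, and $4y_\theta\to1-\sum\alpha_i^2-\sum\beta_j^2$. Moreover, $N\asymp\aft(\theta)\asymp n$, so the parameter $h$ stays in a compact subset of $(0,\infty)$. Hence $\Lambda^*_\theta(y)\to\Lambda^*_{(\alpha,\beta)}(y)$, and both claims follow from Theorems \ref{main:laplace} and \ref{main:ld}.
\end{proof}

\end{document}
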